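\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{shapes}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{maintheo}{Theorem \ref{theo-main}}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bleft}{b_{\mathrm{left}}}
\newcommand{\bright}{b_{\mathrm{right}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Göttsche-Schroeter invariants and a difference of squares]{Göttsche-Schroeter invariants and a difference of two squares}
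\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The combinatorial Göttsche-Schroeter invariant is a refined count of marked floor diagrams in which $s$ pairs of consecutive marks are distinguished. Mével proved that, in every genus, the count does not depend on the position of these pairs.

We give a short and self-contained proof of this theorem. A cyclic shift of three marks reduces it to a count of two edges around one vertex, and that count is the identity $A^2-B^2=(A+B)(A-B)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Enumerative geometry and floor diagrams}

A classical problem asks for the number of curves of given genus and class on a surface that pass through the appropriate number of generic points. On a toric surface, Mikhalkin \cite{Mik05} expressed the answer as a weighted count of tropical curves. When the Newton polygon $\Delta$ is $h$-transverse, Brugallé and Mikhalkin \cite{BM08} replaced the tropical curves by marked floor diagrams. These are weighted oriented graphs whose vertices and edges are numbered, with one mark for each point condition.

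\subsection{Refined invariants}

Block and Göttsche \cite{BG16a} deformed the weights of this count into Laurent polynomials in a variable $q$. For rational curves, Göttsche and Schroeter \cite{GS19} added a parameter $s$, which in real geometry is the number of pairs of conjugate points among the constraints. Brugallé and Jaramillo Puentes \cite[theorem 2.13]{BJP22} computed the resulting invariant with floor diagrams. Their formula involves a \emph{pairing} $S$, that is, a choice of $s$ disjoint pairs of consecutive marks. Tropical invariance shows that this choice does not matter.

The same formula defines a count $G_g(\Delta,S)$ in every genus $g$, and Mével \cite[theorem 3.3]{Mev25} proved combinatorially that it depends on $S$ only through $s$. Independently, Shustin and Sinichkin \cite{SS24} constructed a refined invariant that counts tropical curves of any genus through points in Mikhalkin position. The two counts are identified in \cite[proposition 3.9]{Mev25}.

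To our knowledge, Mével's proof is the only one so far that avoids tropical curves. It examines fourteen relative positions of three elements of a diagram. It balances their contributions by means of two tables, two identities between quantum integers, and the operations $A^\pm$ on floor diagrams from \cite{BJP22}.

\subsection{Results of this paper}

We give a simpler proof of Mével's theorem.

\begin{maintheo}
For every $h$-transverse polygon $\Delta$ and every $g\in\N$, two pairings $S$ and $S'$ of the same order satisfy $G_g(\Delta,S)=G_g(\Delta,S')$.
\end{maintheo}

The idea is to list all the edges that could be attached to a vertex in one series $P(x)$, and to set $A=P(q^{1/2})$ and $B=P(q^{-1/2})$. Up to signs and normalization, the three kinds of factors in the refined multiplicity then become
\begin{itemize}[label=$\triangleright$]
\item $A-B$ for an unpaired edge,
\item $A+B$ for an edge paired with the vertex,
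\item $A^2-B^2$ for two edges paired with each other.
\end{itemize}
The third is the product of the first two. Together with one bijection on markings, this proves the theorem. The classification of positions, the lemma on quantum integers and the operations $A^\pm$ are no longer needed, and no outside result is used.

From \cite{Mev25} we keep the plan of moving one pair by one unit while freezing the other marks; section \ref{subsec-link} compares the two proofs. Summing over all the edges at a vertex at once is in the spirit of the Fock space approach of Cooper and Pandharipande \cite{CP17} and of Block and Göttsche \cite{BG16b}, although we need no Fock space.

\section{Floor diagrams and refined counts}

This section contains only definitions. They are those of \cite{BJP22,Mev25}.

\subsection{\texorpdfstring{$h$}{h}-transverse polygons and floor diagrams}

A convex lattice polygon $\Delta\subset\R^2$ is \emph{$h$-transverse} if each non-horizontal side has an outward normal $(\pm1,k)$ with $k\in\Z$. We write $a(\Delta)$ for its height, and $e^{-\infty}(\Delta)$ and $e^{+\infty}(\Delta)$ for the lengths, possibly zero, of its bottom and top horizontal sides. The multiset $\bleft(\Delta)$ contains $k$ as many times as the lattice length of the side with outward normal $(-1,k)$. The multiset $\bright(\Delta)$ is defined in the same way from $(1,k)$.

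In our graphs each edge $e$ has a positive integer \emph{weight} $w(e)$, and goes from its \emph{tail} to its \emph{head}. For a \emph{bounded} edge both ends are vertices. An \emph{infinite} edge is either a \emph{source}, from $-\infty$ to a vertex, or a \emph{sink}, from a vertex to $+\infty$. The symbols $\pm\infty$ are not vertices. The \emph{divergence} of a vertex is the total weight entering it minus the total weight leaving it. The divergences therefore add up to the total weight of the sources minus that of the sinks.

Vertices and edges are called \emph{elements}. Two elements are \emph{adjacent} if one is an edge and the other is a vertex at an end of that edge. In particular, two edges are never called adjacent.

\begin{defi}[Floor diagram]
A \emph{floor diagram} of genus $g$ with Newton polygon $\Delta$ is a connected graph $\D$ as above, with first Betti number $g$ and no oriented cycle. It has $a(\Delta)$ vertices, $e^{-\infty}(\Delta)$ sources and $e^{+\infty}(\Delta)$ sinks, and its infinite edges have weight $1$. It comes with bijections $L$ and $R$ from its vertices to $\bleft(\Delta)$ and $\bright(\Delta)$, such that each vertex $v$ has divergence $L(v)+R(v)$.
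\end{defi}

Such a diagram has $n=2a(\Delta)+e^{-\infty}(\Delta)+e^{+\infty}(\Delta)-1+g$ elements.

\subsection{Refined counts}

\begin{defi}[Marking]
A \emph{marking} of $\D$ is a bijection $m$ from its elements to $\{1,\dots,n\}$ that places each vertex after the edges entering it and before the edges leaving it.
\end{defi}

Thus a marking constrains the order of adjacent elements only, and a graph that admits such a numbering has no oriented cycle. Marked diagrams are taken up to isomorphisms preserving the orientation, $w$, $L$, $R$ and $m$. Equivalently, we name each element by its mark. A marked diagram is then a list of $n$ entries, each being a vertex with its values of $L$ and $R$, or an edge with its tail, head and weight. No automorphisms remain to be accounted for.

A \emph{pairing of order $s$} is a set $S$ of $s$ disjoint subsets of $\{1,\dots,n\}$ of the form $\{i,i+1\}$. It cuts the elements of a marked diagram into $s$ \emph{pairs} and $n-2s$ \emph{singles}. A pair is \emph{admissible} if its members are adjacent, or if they are two edges that enter the same vertex or leave the same vertex. The marked diagram is \emph{compatible} with $S$ if all its pairs are admissible.

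For $k\in\Z$ put
\[ [k]=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}},\qquad
   [k]_2=\frac{q^{k}-q^{-k}}{q-q^{-1}}=[k]\,\frac{q^{k/2}+q^{-k/2}}{[2]}. \]

\begin{defi}[Refined count]\label{def-count}
The multiplicity $\mu_S(\D,m)$ is $0$ if $(\D,m)$ is not compatible with $S$. Otherwise it is the product of the following factors:
\begin{itemize}[label=$\triangleright$]
\item $1$ for each single vertex, and $[k]^2$ for each single edge of weight $k$,
\item $[k]_2$ for each pair made of a vertex and an edge of weight $k$,
\item $[k][\ell][k+\ell]/[2]$ for each pair of edges of weights $k$ and $\ell$.
\end{itemize}
The count $G_g(\Delta,S)$ is the sum of $\mu_S(\D,m)$ over all marked floor diagrams of genus $g$ with Newton polygon $\Delta$.
\end{defi}

\section{Independence of the pairing}

\subsection{The proof}

We begin with a count of two edges around a vertex $v$. Let $U^-\ni-\infty$ and $U^+\ni+\infty$ be disjoint finite sets whose other members are vertices different from $v$. An edge is specified by its tail, head and weight, and two edges may have the same data.

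\begin{defi}[Cluster]\label{def-cluster}
A \emph{cluster} $C$ is an ordered triple made of $v$ and two edges, cut into a single and a pair of consecutive elements, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item tails lie in $U^-\cup\{v\}$, heads lie in $U^+\cup\{v\}$, and infinite edges have weight $1$;
\item an edge entering $v$ precedes $v$, and an edge leaving $v$ follows $v$;
\item the pair is admissible, and the single is adjacent to a member of the pair.
\end{enumerate}
Its sign $\eps(C)$ is $+1$ if the single comes first and $-1$ if it comes last. Its multiplicity $\mu(C)$ is the product of the factors of the single and of the pair in definition \ref{def-count}. Its monomial is $z^C=\prod_{u\in U^-\cup U^+}z_u^{d_u}$, where $d_u$ is the total weight of the edges of $C$ with an end at $u$.
\end{defi}

\begin{lem}\label{lem-squares}
As a formal power series in the variables $z_u$, one has $\sum_C\eps(C)\mu(C)z^C=0$.
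\end{lem}

\begin{proof}
Consider the series
\[ P(x)=\sum_{u\in U^-}\sum_k\,[k]\,z_u^k\,x^{k}+\sum_{u\in U^+}\sum_k\,[k]\,z_u^k\,x^{-k}, \]
where $k$ runs over the positive integers if $u$ is a vertex, and $k=1$ if $u=\pm\infty$. It has one term for each possible edge adjacent to $v$. The exponent of $x$ is positive when the edge enters $v$ and negative when it leaves $v$. Set
\[ \sigma f=f(q^{1/2})+f(q^{-1/2}),\qquad
   \partial f=\frac{f(q^{1/2})-f(q^{-1/2})}{q^{1/2}-q^{-1/2}}. \]
Then $\partial(x^{\pm k})=\pm[k]$ and $[k]\,\sigma(x^{\pm k})=[2][k]_2$. Factoring a difference of two squares gives
\begin{equation}\label{eq-squares}
\partial(P^2)=\sigma P\cdot\partial P.
\end{equation}

\step{The single is an edge.}
By (iii) both edges are adjacent to $v$. Conversely, any choice of a paired edge and a single edge, both adjacent to $v$, gives exactly one cluster. Indeed, (ii) orders the pair, and puts the single first if it enters $v$ and last if it leaves $v$. The sum over the paired edge is $\sigma P/[2]$, and the signed sum over the single edge is $\partial P$. These clusters contribute $\sigma P\cdot\partial P/[2]$.

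\step{The single is $v$.}
Suppose that $v$ comes last. Then both tails lie in $U^-$ and at least one edge enters $v$. If the other does not, the two edges leave the same vertex, because the pair is admissible. We attach a term of $P$ to each of the two edges as follows:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{lcll}
u\xrightarrow{\,k\,}v,\quad u'\xrightarrow{\,\ell\,}v
 &\longmapsto& [k]z_u^kx^k,\quad [\ell]z_{u'}^\ell x^\ell &\quad(u'\in U^-),\\
u\xrightarrow{\,k\,}v,\quad u\xrightarrow{\,\ell\,}u'
 &\longmapsto& [k+\ell]z_u^{k+\ell}x^{k+\ell},\quad [\ell]z_{u'}^\ell x^{-\ell} &\quad(u'\in U^+).
\end{array}
\]
We order the two terms as the two edges are ordered in $C$. Every ordered pair of terms of $P$ whose product has positive degree in $x$ is obtained exactly once. (In the second line, a term of degree $k+\ell\geq2$ does come from a vertex $u$, and not from $-\infty$.) In both lines, $\partial$ sends the product of the two terms to
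\[ [k][\ell][k+\ell]\,z^C=-[2]\,\eps(C)\mu(C)z^C. \]
Reversing the arrows and exchanging $U^-$ with $U^+$, the clusters in which $v$ comes first correspond in the same way to the products of negative degree. Both $\partial$ and $\eps$ change sign, so such a product is again sent to $-[2]\,\eps(C)\mu(C)z^C$. Products of degree $0$ are killed by $\partial$. Hence the clusters with single $v$ contribute $-\partial(P^2)/[2]$.

\medskip
The two contributions cancel by \eqref{eq-squares}.
\end{proof}

\begin{theo}[{\cite[theorem 3.3]{Mev25}}]\label{theo-main}
For every $h$-transverse polygon $\Delta$ and every $g\in\N$, two pairings $S$ and $S'$ of the same order satisfy $G_g(\Delta,S)=G_g(\Delta,S')$.
\end{theo}

The strategy is to move a single past a pair. Only an adjacency can prevent this, and the resulting error is a coefficient of the series in lemma \ref{lem-squares}.

\begin{proof}
Pushing its pairs to the left one unit at a time turns any pairing of order $s$ into $\{\{1,2\},\dots,\{2s-1,2s\}\}$. So we may assume that $S'$ is obtained from $S$ by replacing $\{i,i+1\}$ with $\{i+1,i+2\}$.

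By a \emph{term} for $S$ or for $S'$ we mean a marked diagram compatible with that pairing. Its \emph{window} is the triple of elements marked $i,i+1,i+2$. The window is a pair followed by a single for $S$, and a single followed by a pair for $S'$. We call the term \emph{tied} if this single is adjacent to a member of this pair, and \emph{free} otherwise.

\step{Step 1: the cyclic shift.}
Given a free term for $S$ with window $(\alpha,\beta,\gamma)$, reorder the window as $(\gamma,\alpha,\beta)$. No two adjacent elements change their relative order, so the result is a marking. It is a free term for $S'$ with the same pairs and singles, hence with the same multiplicity. The opposite shift is the inverse map. Thus the free terms contribute equally to the two counts.

The window of a tied term contains an edge and a vertex. If it contains two vertices, both are adjacent to the edge, so it reads (tail, edge, head). Such a diagram is a tied term for both pairings, with the same multiplicity. There remain the tied terms whose window consists of one vertex $v$ and two edges.

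\step{Step 2: extracting a coefficient.}
Take one of the remaining terms, for either pairing. Delete the two edges of its window and forget the mark of $v$, keeping all other data. Call the result its \emph{frame} $F$. It suffices to show that the terms with frame $F$ contribute $0$ to $G_g(\Delta,S')-G_g(\Delta,S)$.

Let $U^-$ consist of $-\infty$ and the vertices with marks less than $i$. Let $U^+$ consist of $+\infty$ and the vertices with marks greater than $i+2$. The window of every term with frame $F$ is then a cluster; let $C_0$ be that of the term we started from. Conversely, insert any cluster $C$ in $F$, with marks $i,i+1,i+2$. By (i) and (ii) the numbering is a marking, so there is no oriented cycle. It is compatible with $S'$ if $\eps(C)=1$, and with $S$ if $\eps(C)=-1$.

We claim that this graph is a floor diagram of genus $g$ with Newton polygon $\Delta$ if and only if $z^C=z^{C_0}$. The edges of a cluster can only leave $U^-$ and enter $U^+$. So $z^C=z^{C_0}$ says exactly that the numbers of sources and sinks, and the divergences at the vertices other than $v$, are the required ones. Assume this holds. The divergence at $v$ is then correct too, since the sum of all divergences is correct. By (iii), the two edges of $C$ form a connected graph, whose vertices are $v$ and the vertices $u$ with $d_u>0$. Hence $C$ and $C_0$ join the same components of $F$, and our graph is connected. It has as many vertices and bounded edges as the term we started from, so its genus is $g$. This proves the claim.

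Let $W$ be the product of the factors of the pairs and singles outside the window; it depends only on $F$. The terms with frame $F$ contribute
\[ W\sum_{C\,:\,z^C=z^{C_0}}\eps(C)\mu(C) \]
to $G_g(\Delta,S')-G_g(\Delta,S)$, and this is $0$ by lemma \ref{lem-squares}.
\end{proof}

\subsection{Link with the original proof}\label{subsec-link}

Several of the equalities checked one by one in \cite{Mev25} are instances of the cyclic shift. In particular, a window made of three edges is always free, which accounts for the four configurations without a vertex and for both tables.

Equation \eqref{eq-squares} is a case of the product rule for the symmetric $q$-derivative, see \cite{KC02}. Let $u\in U^-$ and $u'$ be distinct vertices. The coefficient of $z_u^kz_{u'}^\ell$ for $u'\in U^-$, and that of $z_u^{k+\ell}z_{u'}^\ell$ for $u'\in U^+$, read
\begin{align*}
2[k][\ell][k+\ell]&=[2]\bigl([k]^2[\ell]_2+[k]_2[\ell]^2\bigr),\\
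2[k][\ell][k+\ell]&=[2]\bigl([k+\ell]^2[\ell]_2-[k+\ell]_2[\ell]^2\bigr).
\end{align*}
These are the two identities of \cite[lemma 3.2]{Mev25}, which here come out as consequences. Likewise, the diagrams that \cite{Mev25} groups together using the operations $A^\pm$ have the same frame and the same monomial, so extracting a coefficient groups them automatically.

\section{An example and a remark}

\begin{ex}
Let $\Delta$ be the triangle with vertices $(0,0)$, $(3,0)$ and $(0,3)$, and let $g=0$, so that $n=8$. Take $S=\{\{5,6\}\}$ and $S'=\{\{6,7\}\}$. There are nine marked diagrams. In five of them the sources do not all enter the same vertex. Their window is a path (edge, vertex, edge) with weights $1$, and each contributes $1$ to both counts. The other four are markings of the diagrams of figure \ref{fig-cubic}, with $u$ marked $4$ and $u'$ marked $8$. They are listed in table \ref{table-cubic}.

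\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  fl/.style={draw,ellipse,minimum width=1cm,minimum height=0.6cm,inner sep=1pt}]
\node[fl] (a) at (0,0) {$u$};
\node[fl] (b) at (0,1.5) {$v$};
\node[fl] (c) at (0,3) {$u'$};
\draw (a) -- node[left] {$e$} node[right] {\scriptsize $2$} (b);
\draw (b) -- node[left] {$e'$} (c);
\draw (a) -- (-0.5,-1);
\draw (a) -- (0,-1);
\draw (a) -- (0.5,-1);
\node at (0,-1.5) {$\D$};

\node[fl] (d) at (6,0) {$u$};
\node[fl] (e) at (5,1.5) {$v$};
\node[fl] (f) at (6.8,3) {$u'$};
\draw (d) -- node[left] {$e$} (e);
\draw (d) -- node[right] {$e'$} (f);
\draw (d) -- (5.5,-1);
\draw (d) -- (6,-1);
\draw (d) -- (6.5,-1);
\node at (6,-1.5) {$\D'$};
\end{tikzpicture}
\caption{Two diagrams, oriented upwards. Unwritten weights are $1$.}
\label{fig-cubic}
\end{figure}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|}
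\hline
diagram & window & $\mu_S$ & $\mu_{S'}$\\
\hline\hline
$\D$ & $(e,v,e')$ & $q+q^{-1}$ & $q+2+q^{-1}$\\
\hline
$\D'$ & $(e,v,e')$ & $1$ (free) & $0$\\
\hline
$\D'$ & $(e,e',v)$ & $1$ & $0$\\
\hline
$\D'$ & $(e',e,v)$ & $1$ & $1$ (free)\\
\hline
\end{tabular}
\medskip
\caption{The markings of $\D$ and $\D'$.}
\label{table-cubic}
\end{table}

The cyclic shift matches the two free terms. The four tied terms share one frame, and their signed sum $(q+2+q^{-1})-(q+q^{-1})-1-1=0$ is the coefficient of $z_u^2z_{u'}$ in lemma \ref{lem-squares}. Both counts equal $q+8+q^{-1}$, in agreement with \cite[example 2.10]{Mev25}.
\end{ex}

\begin{rk}
The polygon enters the proof only by prescribing the divergences and the numbers of vertices, sources and sinks. The condition that infinite edges have weight $1$ matters in one place, the parenthesis in the proof of lemma \ref{lem-squares}, and it cannot be dropped. For instance, a vertex with one source of weight $2$ and one sink of weight $1$ has multiplicity $[2]_2$ for the pairing $\{\{1,2\}\}$, but $[2]^2$ for $\{\{2,3\}\}$.
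\end{rk}

\begin{thebibliography}{BG16b}

\bibitem[BG16a]{BG16a}
Florian Block and Lothar Göttsche.
\newblock Refined curve counting with tropical geometry.
\newblock {\em Compositio Mathematica}, 152(1):115--151, 2016.

\bibitem[BG16b]{BG16b}
Florian Block and Lothar Göttsche.
\newblock Fock spaces and refined Severi degrees.
\newblock {\em International Mathematics Research Notices}, 2016. arXiv:1409.4868.

\bibitem[BJP22]{BJP22}
Erwan Brugallé and Andrés Jaramillo Puentes.
\newblock Polynomiality properties of tropical refined invariants.
\newblock {\em Combinatorial Theory}, 2(2), 2022.

\bibitem[BM08]{BM08}
Erwan Brugallé and Grigory Mikhalkin.
\newblock Floor decompositions of tropical curves: the planar case.
\newblock {\em Proceedings of the 15th Gökova Geometry-Topology Conference}, pages 64--90, 2008.

\bibitem[CP17]{CP17}
Yaim Cooper and Rahul Pandharipande.
\newblock A Fock space approach to Severi degrees.
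\newblock {\em Proceedings of the London Mathematical Society}, 114(3):476--494, 2017.

\bibitem[GS19]{GS19}
Lothar Göttsche and Franziska Schroeter.
\newblock Refined broccoli invariants.
\newblock {\em Journal of Algebraic Geometry}, 28(1):1--41, 2019.

\bibitem[KC02]{KC02}
Victor Kac and Pokman Cheung.
\newblock {\em Quantum Calculus}.
\newblock Universitext. Springer, 2002.

\bibitem[M\'ev25]{Mev25}
Gurvan Mével.
\newblock Combinatorial Göttsche-Schroeter invariants in any genus.
\newblock {\em Algebraic Combinatorics}, 8(5):1353--1386, 2025.
\newblock Statement numbers refer to arXiv:2411.02312.

\bibitem[Mik05]{Mik05}
Grigory Mikhalkin.
\newblock Enumerative tropical algebraic geometry in $\R^2$.
\newblock {\em Journal of the American Mathematical Society}, 18(2):313--377, 2005.

\bibitem[SS24]{SS24}
Eugenii Shustin and Uriel Sinichkin.
\newblock Refined tropical invariants and characteristic numbers.
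\newblock arXiv:2408.08420, 2024.

\end{thebibliography}

\end{document}
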